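\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\vv{{\bf v}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Far fields of steady Euler flows]{Far-field profiles of non-shear steady Euler flows in an infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which shear flows occur as the far field of a non-shear steady solution of the two-dimensional Euler equations in an infinite channel. In the smooth category, every shear flow without stagnation points occurs, and the perturbation can have arbitrarily small energy. This removes the conditions on the third and fourth derivatives of the profile from a theorem of Huang, Xie and Zhang. The remaining hypothesis is sharp: the Poiseuille flow does not occur, and neither does a generic shear flow with a stagnation point. In the analytic category, a non-stagnant profile is rigid whenever it minimizes a one-dimensional energy, and the converse holds for polynomial vorticity functions in the absence of conjugate flows. We deduce that, among non-stagnant analytic profiles, those which occur form a meagre but dense set.
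\end{abstract}

\maketitle

\section{Introduction}
A steady ideal fluid with velocity $\vv$ and pressure $P$ obeys the Euler equations
\begin{equation}
\vv\cdot\nabla\vv+\nabla P=0,\qquad \nabla\cdot\vv=0.
\end{equation}
In the channel $\Omega=\R\times(-1,1)$ with impermeable walls, every shear flow is a solution. Guo and Luo \cite{GL} showed that suitable unidirectional shear flows carry small disturbances away to infinity. A localized steady disturbance is an obstruction to this kind of relaxation, and Guo, Luo and Qin \cite{GLQ} found such disturbances on the stagnation line of the Couette flow.

Write $\vv=\nabla^\perp\psi$, and let $\varphi(y)$ be the stream function of the shear flow, which we call the \emph{profile}. A localized steady disturbance is a solution of
\begin{equation}\label{P}
\begin{aligned}
&\nabla^\perp\psi\cdot\nabla\Delta\psi=0\quad\text{in }\Omega,\qquad \psi(x,\pm1)=\varphi(\pm1),\\
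&\|\psi(x,\cdot)-\varphi\|_{C^2([-1,1])}\to0\quad\text{as }|x|\to\infty .
\end{aligned}
\end{equation}
The only shear solution is $\psi=\varphi(y)$. We call $\varphi$ \emph{smoothly flexible} if \eqref{P} has another solution in $C^\infty(\overline\Omega)$, and \emph{smoothly rigid} otherwise. \emph{Analytically flexible} and \emph{analytically rigid} profiles are defined in the same way, using solutions analytic in $\overline\Omega$.

\begin{question}\label{Q}
Which profiles are flexible?
\end{question}

Most rigidity theorems in a channel assume something about the flow in the whole domain. Hamel and Nadirashvili \cite{HN} assume a positive lower bound for the speed. Stagnation points are allowed in \cite{LLSX,CFZ} under a sign condition on the horizontal velocity, and in \cite{GWXY} when almost all regular streamlines join the two ends. In a periodic channel, steady flows close to the Poiseuille flow are shear flows \cite{CEW,DN}. In the other direction, steady flows joining two different shear flows were constructed in \cite{DR,GRXX}.

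The closest work to ours is that of Huang, Xie and Zhang \cite{HXZ}, who posed \eqref{P} for increasing profiles. Their main theorem has two parts. First, $\varphi$ is smoothly flexible if
\begin{equation}\label{HXZ}
\varphi'>0,\qquad \varphi'''>0,\qquad \varphi'\varphi''''<\varphi''\varphi'''\qquad\text{on }[-1,1].
\end{equation}
Second, analytically rigid profiles are dense among the analytic profiles with $\varphi'>0$; this part builds on the classification of analytic steady states in \cite{EHSX}. They also give an example of an analytically flexible profile. We strengthen both parts.

\subsection{Main results}
In the smooth category, the answer to Question~\ref{Q} is generically decided by the presence of a stagnation point.

\begin{theorem}\label{T1}
\begin{itemize}
\item[(i)] Every $\varphi\in C^\infty([-1,1])$ such that $\varphi'$ has no zero in $[-1,1]$ is smoothly flexible. More precisely, for every $\ep>0$ the problem \eqref{P} has a solution $\psi\in C^\infty(\overline\Omega)$ with $0<\|\psi-\varphi\|_{H^1(\Omega)}<\ep$.
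\item[(ii)] Let $\mathcal S\subset C^\infty([-1,1])$ be the closed set of all other profiles. The smoothly rigid profiles form a residual subset of $\mathcal S$. They include every profile such that $\varphi'(-1)\varphi'(1)=0$ and $\varphi''\varphi'''\ne0$ at each zero of $\varphi'$.
\end{itemize}
In particular, the interior of the set of smoothly flexible profiles consists exactly of the profiles without stagnation points.
\end{theorem}

Now let $\varphi$ be analytic with $\varphi'>0$ on $[-1,1]$. The function $K=(\varphi'\circ\varphi^{-1})^2$ has a real analytic continuation to a maximal open interval $J\supset\varphi([-1,1])$. With $F=K'/2$ we have $\varphi''=F(\varphi)$, so $\varphi$ is a critical point of
\begin{equation}\label{E}
E(w)=\int_{-1}^1\big(w'^2+K(w)\big)\,dy
\end{equation}
on the set $\mathcal W$ of $w\in H^1(-1,1)$ with values in $J$ and $w(\pm1)=\varphi(\pm1)$. Borrowing a term from Benjamin \cite{Be}, we call $w\in\mathcal W\setminus\{\varphi\}$ a \emph{conjugate} of $\varphi$ if $w''=F(w)$, $E(w)=E(\varphi)$, and $w-\varphi$ does not change sign.

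\begin{theorem}\label{T2}
Let $\varphi$ be analytic with $\varphi'>0$ on $[-1,1]$.
\begin{itemize}
\item[(i)] If $\varphi$ minimizes $E$ on $\mathcal W$, then $\varphi$ is analytically rigid. This is the case whenever $K\ge0$ on $J$.
\item[(ii)] If $K$ is a polynomial and $\varphi$ has no conjugate, then $\varphi$ is analytically rigid if and only if it minimizes $E$ on $\mathcal W$.
\end{itemize}
\end{theorem}

For $r>0$ let $\mathcal D_r=\{z\in\mathbb C:\operatorname{dist}(z,[-1,1])<r\}$. Let $\mathcal A_r$ be the Banach space of functions continuous on $\overline{\mathcal D_r}$, holomorphic in $\mathcal D_r$ and real on $[-1,1]$, with the supremum norm. The space $C^\omega([-1,1])$ is the inductive limit of the spaces $\mathcal A_r$. It is not a Baire space, so we state genericity in each $\mathcal A_r$.

\begin{theorem}\label{T3}
Let $\mathcal F$ be the set of analytically flexible profiles $\varphi\in C^\omega([-1,1])$ with $\varphi'>0$ on $[-1,1]$.
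\begin{itemize}
\item[(i)] For every $r>0$, the set $\mathcal F\cap\mathcal A_r$ is meagre in $\mathcal A_r$.
\item[(ii)] For every analytic $\varphi$, there are at most two $c\in\R$ with $\varphi+cy\in\mathcal F$, unless $\varphi''$ continues analytically to a non-constant periodic function on $\R$. In that case these $c$ lie in an arithmetic progression, and there can be infinitely many of them.
\item[(iii)] Every analytic $\varphi$ with $\varphi'>0$ on $[-1,1]$ is the limit in some $\mathcal A_r$ of a sequence in $\mathcal F$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{T1}(i) deletes the last two conditions in \eqref{HXZ}. The first cannot be relaxed to $\varphi'>0$ in $(-1,1)$, since the Poiseuille profile $y-y^3/3$ is smoothly rigid by part (ii). No smallness or sign condition on $\psi$ is assumed there, and convergence at one end suffices. Proposition~\ref{stag} makes the generic condition explicit.
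\end{remark}

\begin{remark}
Theorem~\ref{T3}(i) upgrades the dense rigidity of \cite{HXZ} to residual rigidity, and (iii) shows that rigidity holds on no non-empty open subset of $C^\omega([-1,1])\cap\{\varphi'>0\}$. Part (ii) should be compared with \cite[Proposition 4.1]{HXZ}, which says that $\varphi\in\mathcal F$ implies $\varphi+cy\notin\mathcal F$ for small $c>0$.
\end{remark}

\begin{remark}
We do not classify all profiles. The set $\mathcal S$ contains flexible profiles, such as the Couette profile \cite{GLQ}, and we do not determine all of them. We also do not claim the converse in Theorem~\ref{T2}(ii) for general $K$. For polynomial $K$, conjugates are absent for almost every vertical translate of the profile (Lemma~\ref{noconj}).
\end{remark}

\subsection{Ideas of the proofs}
As in \cite{HXZ}, smooth flexibility comes from the freedom to choose the vorticity function outside the range of $\varphi$. We first extend $\varphi$ itself to an increasing function on $\R$. The associated energy is then the integral of a square, and it is coercive for every profile. We minimize it under a constraint that sees only values of $\psi$ outside the range of $\varphi$, so the Lagrange multiplier does not affect the far field. Constrained variational problems combined with Steiner symmetrization are classical for steady vortices and internal waves \cite{FB,BBT}.

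At a stagnation line with $\varphi''\varphi'''\neq0$, the vorticity function has a square root singularity. For a smooth flow, this forces the line to persist in the far field as a curve of stagnation points. A non-vanishing vorticity gradient plays a related role in \cite{CEW,DN}. The stagnation curves cut the far field into layers. A frequency function of Almgren type (see \cite{GaL}) shows that a non-trivial disturbance of a layer decays at a rate in a discrete set determined by that layer. Adjacent layers share a curve, so they must share a rate, and generically they cannot.

For analytic rigidity, we show that the envelope $\sup_x\psi(x,y)$, suitably truncated, has no more energy than $\varphi$. For the converse, we take mountain pass solutions in long rectangles. Conservation of horizontal momentum shows that their limit has far field either $\varphi$ or a conjugate of $\varphi$.

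\subsection{Organization of the paper}
Sections~\ref{S2} and \ref{S3} prove the two parts of Theorem~\ref{T1}. Section~\ref{S4} proves the rigidity statements in Theorems~\ref{T2} and \ref{T3}, and Section~\ref{S5} proves the existence statements. The proofs do not use the results of \cite{HXZ} or \cite{EHSX}.

\section{Smooth flexibility of all non-stagnant profiles}\label{S2}
After changing the signs of $\varphi$ and $\psi$, we may assume $\varphi'>0$. Extend $\varphi$ smoothly to $\R$ so that $\varphi'>0$ everywhere and $\varphi''$ has compact support. Set
\[
V=\varphi'\circ\varphi^{-1},\qquad F_0=VV'=\varphi''\circ\varphi^{-1}\in C_c^\infty(\R).
\]
For $u\in H_0^1(\Omega)$, with $\varphi=\varphi(y)$, define
\[
I(u)=\int_\Omega\Big\{\frac12|\nabla u|^2+\frac12V(\varphi+u)^2-\frac12V(\varphi)^2-F_0(\varphi)u\Big\}\,dxdy .
\]
Since $F_0$ is Lipschitz, $I$ is of class $C^1$ and $I'(u)=-\Delta(\varphi+u)+F_0(\varphi+u)$.

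\begin{lemma}\label{coer}
The functional $I$ is sequentially weakly lower semicontinuous on $H^1_0(\Omega)$, and $C^{-1}\|u\|_{H^1}^2\le I(u)\le C\|u\|_{H^1}^2$.
\end{lemma}
\begin{proof}
Put $W=V(\varphi+u)-V(\varphi)$ and $Q=\int_0^u(V(\varphi+s)-V(\varphi))\,ds$. The function $Q(x,y)$ vanishes on the walls, and
\[
\partial_yQ=u_yW+V(\varphi)W-F_0(\varphi)u .
\]
Thus the integrand of $I$ equals $\frac12|\nabla u-W{\bf e}_2|^2+\partial_yQ$, where ${\bf e}_2=(0,1)$, and
\[
I(u)=\frac12\|\nabla u-W{\bf e}_2\|_{L^2(\Omega)}^2 .
\]
As $V$ is Lipschitz, Rellich's theorem shows that $u\mapsto\nabla u-W{\bf e}_2$ preserves weak convergence of sequences. This gives the semicontinuity, and $|W|\le C|u|$ gives the upper bound.

As in \cite[Lemma 4.1]{HXZ}, define $h\in H_0^1(\Omega)$ by $\varphi(y+h)=\varphi(y)+u$. Then $|u|\le C|h|$ and $\nabla u-W{\bf e}_2=\varphi'(y+h)\nabla h$. Since $\varphi'$ lies between two positive constants, Poincar\'e's inequality gives $\|u\|_{H^1}^2\le C\|\nabla h\|_{L^2}^2\le CI(u)$.
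\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
\textbf{Step 1: The constraint.} Fix $\Lambda\in C^\infty(\R)$ with $\Lambda''$ bounded, $\Lambda=0$ on $(-\infty,\varphi(1)+1]$, and $\Lambda'>0$ elsewhere. The functional
\[
\mathcal N(u)=\int_\Omega\Lambda(\varphi+u)\,dxdy
\]
is $C^1$ on $H_0^1(\Omega)$, and its integrand vanishes where $u\le1$. Since $H_0^1(\Omega)$ does not embed in $L^\infty$, there is $u_0$ with $\|u_0\|_{H^1}$ as small as we please and $\mathcal N(u_0)>0$. We minimize $I$ on $\{\mathcal N=\mathcal N(u_0)\}$.

\textbf{Step 2: Existence of a minimizer.} Let $u_n$ be a minimizing sequence. We have $I(u)=I(u^+)+I(-u^-)\ge I(u^+)$ and $\mathcal N(u)=\mathcal N(u^+)$, so we may assume $u_n\ge0$. Steiner symmetrization in $x$ preserves integrals of functions of $(u,y)$ and does not increase the Dirichlet integral. Hence we may also assume that $u_n$ is even in $x$ and non-increasing in $|x|$. By Lemma~\ref{coer} the sequence is bounded in $H^1_0$, and almost everywhere
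\[
2|x|\,u_n(x,y)^2\le\int_\R u_n(s,y)^2\,ds\le2\|\partial_yu_n\|_{L^2}^2\le C .
\]
So $u_n\le1$ outside a fixed bounded set. By Rellich's theorem, a weak subsequential limit $u$ satisfies $\mathcal N(u)=\mathcal N(u_0)$. By Lemma~\ref{coer}, $u$ is a minimizer and $0<\|u\|_{H^1}\le C\|u_0\|_{H^1}$.

\textbf{Step 3: The equation.} Since $\mathcal N(u)>0$, we have $\mathcal N'(u)\ne0$. Hence $I'(u)=\lambda\mathcal N'(u)$ for some $\lambda\in\R$, and $\psi=\varphi+u$ solves
\[
\Delta\psi=F_0(\psi)-\lambda\Lambda'(\psi).
\]
As $\Lambda'(\varphi)=0$ on $[-1,1]$, we have $|\Delta u|\le C|u|$. The $L^2$ norm of $u$ on $(x-1,x+1)\times(-1,1)$ tends to zero as $|x|\to\infty$. Local $W^{2,p}$ and Schauder estimates up to the walls now give $u\in C^\infty(\overline\Omega)$ and $\|u(x,\cdot)\|_{C^2}\to0$. Thus $\psi$ solves \eqref{P}.
\end{proof}

\section{Smooth rigidity of profiles with stagnation points}\label{S3}
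In this section $U=\varphi'$ and $\omega=\Delta\psi$. We assume that
\begin{equation}\label{S}
U\text{ has a zero in }[-1,1],\quad\text{and }U'U''\neq0\text{ at every zero of }U .
\end{equation}
List the zeros of $U$ together with $\pm1$ as $-1=t_0<\dots<t_m=1$, and call $T_j=[t_{j-1},t_j]$ a \emph{layer}. Let $\Sigma_j$ be the set of $\mu\ge0$ for which
\begin{equation}\label{SL}
(U^2e')'+\mu^2U^2e=0\quad\text{in }(t_{j-1},t_j)
\end{equation}
has a non-zero solution $e\in C(T_j)$ that vanishes at any endpoint where $U\ne0$.

Let $t_*$ be an endpoint with $U(t_*)=0$, and let $e$ be a solution of \eqref{SL} continuous at $t_*$. The flux $U^2e'$ has a limit at $t_*$, which must be zero because $e$ is bounded. Hence $e$ solves the Volterra equation
\begin{equation}\label{Vol}
e(t)=e(t_*)-\mu^2\int_{t_*}^t\int_{t_*}^s\frac{U(\tau)^2}{U(s)^2}\,e(\tau)\,d\tau ds ,
\end{equation}
whose kernel is bounded as long as $t$ stays away from the other zeros of $U$. In particular, $e(t_*)\neq0$ unless $e\equiv0$.

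\begin{proposition}\label{stag}
Assume \eqref{S}, and assume that $U(-1)U(1)=0$ or $\Sigma_1\cap\dots\cap\Sigma_m=\emptyset$. Let $\psi\in C^\infty(\overline\Omega)$ satisfy \eqref{P}, with the limit required only as $x\to+\infty$. Then $\psi\equiv\varphi$.
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Only the residuality needs proof. Let $\mathcal O$ be the open set of profiles satisfying \eqref{S} and $U(\pm1)\ne0$. It is dense in $\mathcal S$: perturb $U$ so that it changes sign, approximate it by a polynomial of degree at least two, and add a small constant avoiding finitely many values. On $\mathcal O$ the number $m\ge2$ is locally constant, and the $t_j$ depend continuously on $\varphi$.

Let $e_\mu$ be the solution of \eqref{Vol} on $T_1$ with $t_*=t_1$ and $e_\mu(t_1)=1$. Then $\Sigma_1=\{\mu\ge0:e_\mu(-1)=0\}$. By the Neumann series, $e_\mu(-1)$ is continuous in $(\varphi,\mu)$, entire in $\mu$, and equal to $1$ at $\mu=0$. The same description applies to $\Sigma_m$. Thus both sets are locally finite, and
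\[
\mathcal O_n=\{\varphi\in\mathcal O:\Sigma_1\cap\Sigma_m\cap[0,n]=\emptyset\}
\]
is open. It suffices to show that each $\mathcal O_n$ is dense in $\mathcal O$.

Fix $\varphi\in\mathcal O$. For each of the finitely many $\mu\in\Sigma_1\cap[0,n]$ we have $e_\mu(-1)=0\neq e_\mu'(-1)$. Choose a non-zero $\chi\in C_c^\infty((-1,t_1))$, $\chi\ge0$, supported so close to $-1$ that $e_\mu'^2>\mu^2e_\mu^2$ on its support for all these $\mu$. Replace $U$ by $U\sqrt{1+\tau\chi}$, and denote the new solutions by $e_{\mu,\tau}$. This does not change $\Sigma_m$. Let $\mu$ belong to the finite set $\Sigma_m\cap[0,n]$. If $\mu\notin\Sigma_1$, then $e_{\mu,\tau}(-1)\ne0$ for small $\tau$ by continuity. If $\mu\in\Sigma_1$, Green's identity gives
\[
U(-1)^2e_\mu'(-1)\,e_{\mu,\tau}(-1)=\tau\int_{T_1}\chi U^2\big(e_{\mu,\tau}'e_\mu'-\mu^2e_{\mu,\tau}e_\mu\big)\,dt ,
\]
which is non-zero for small $\tau\ne0$. Hence the perturbed profile lies in $\mathcal O_n$.
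\end{proof}

In the rest of the section, $\psi$ is as in Proposition~\ref{stag}.

\subsection{Streamlines in the far field}
\begin{lemma}\label{coord}
There is $\delta>0$, depending only on $\varphi$, with the following property. Suppose that
\begin{equation}\label{close}
\|\psi(x,\cdot)-\varphi\|_{C^2([-1,1])}\le\delta\quad\text{for all }x\ge X .
\end{equation}
Then there is a smooth function $\eta(x,t)$ on $\Pi=[X,\infty)\times[-1,1]$ with $\eta(x,\pm1)=0$ and
\begin{equation}\label{hod}
\psi(x,t+\eta)=\varphi(t),\qquad \omega(x,t+\eta)=U'(t).
\end{equation}
Moreover, $q=1+\eta_t$ lies between two positive constants, $\nabla\eta$ is uniformly $C^{1/2}$ on $\Pi$, and $\eta,\nabla\eta\to0$ uniformly as $x\to\infty$.
\end{lemma}
\begin{proof}
\textbf{Step 1: The vorticity at infinity.} Let $T\subset(-1,1)$ be a compact interval on which $U\ne0$. For large $x$ we have $\psi_y\neq0$ for $y$ in a neighborhood of $T$, so the streamlines through $\{x\}\times T$ are graphs extending to $+\infty$. Since $\omega$ is constant on each of them, $\omega=f(\psi)$ for $y\in T$ and large $x$, with one continuous function $f$. Letting $k\to\infty$ in $\Delta\psi(x+k,y)=f(\psi(x+k,y))$ in the sense of distributions gives $f(\varphi)=U'$ on $T$. Hence $\omega(x,y)\to U'(y)$ uniformly on $T$.

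\textbf{Step 2: Persistence of the stagnation lines.} Let $t_j$ be a zero of $U$. Changing the signs of $\psi$ and $y$ if necessary, we assume $U'(t_j)>0$ and $t_j<1$. Put $s_0=\varphi(t_j)$. Let $\mathcal V$ be a small closed interval which is a neighborhood of $t_j$ in $[-1,1]$, and on which $U'>0$ and $U''\ne0$. Take $\delta$ so small that, for $x\ge X$, we have $\psi_{yy}\ge c>0$ on $\mathcal V$ and $\psi>s_0+\delta$ at the endpoints of $\mathcal V$ other than $t_j$. We also arrange that $\psi_y\neq0$ outside the intervals $\mathcal V$ belonging to the zeros of $U$.

Let $\ell(x)$ be the minimum of $\psi(x,\cdot)$ on $\mathcal V$, attained at the unique point $\gamma_j(x)$. Then $\ell\le s_0+\delta$, $\ell\to s_0$ and $\gamma_j\to t_j$. For $s\in(s_0,s_0+\delta]$, let $t^-(s)<t_j<t^+(s)$ be the roots of $\varphi=s$ in $\mathcal V$. When $\ell(x)<s$, let $Y^-(x,s)<\gamma_j(x)<Y^+(x,s)$ be the roots of $\psi(x,\cdot)=s$ in $\mathcal V$. If $t_j=-1$, we use only $t^+$ and $Y^+$. On any half-line $(x_1,\infty)\subset[X,\infty)$ where $\ell<s$, the graphs of $Y^\pm(\cdot,s)$ are regular streamlines, and $Y^\pm\to t^\pm$. By Step 1,
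\begin{equation}\label{transp}
\omega(x,Y^\pm(x,s))=U'(t^\pm(s))\quad\text{for }x>x_1 .
\end{equation}

We claim that $\ell\le s_0$. If $t_j=-1$, this follows from the boundary condition. Otherwise, suppose that $\ell$ takes a value $s>s_0$, and let $x_1$ be the last point where it does. Both $Y^\pm(x,s)$ tend to $\gamma_j(x_1)$ as $x\downarrow x_1$. Then \eqref{transp} gives $U'(t^+(s))=U'(t^-(s))$, which is impossible since $U''\ne0$ on $\mathcal V$.

Consequently \eqref{transp} holds for all $x\ge X$ and $s\in(s_0,s_0+\delta]$. Differentiating it in $s$ gives
\[
\frac{\omega_y}{\psi_y}\big(x,Y^+(x,s)\big)=\frac{U''}{U}\big(t^+(s)\big).
\]
The right side is unbounded as $s\downarrow s_0$. Since $\psi$ is smooth, $\psi_y$ must vanish at the point $\lim_{s\downarrow s_0}Y^+(x,s)$, where $\psi=s_0$. By convexity this point is $\gamma_j(x)$, and $\ell\equiv s_0$. If $t_j=-1$, then $\gamma_j\equiv-1$; otherwise $\gamma_j$ is smooth by the implicit function theorem. In both cases
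\begin{equation}\label{curve}
\psi=s_0\quad\text{and}\quad\nabla\psi=0\qquad\text{on the curve }y=\gamma_j(x).
\end{equation}

\textbf{Step 3: Uniform estimates.} Set $\gamma_0=-1$ and $\gamma_m=1$. On $[\gamma_{j-1},\gamma_j]$ the function $\psi(x,\cdot)$ is strictly monotone, with the same endpoint values as $\varphi$ on $T_j$. Hence $\psi=\varphi(h)$, where $h$ is continuous on $\Pi$, $h(x,\cdot)$ is an increasing bijection of $[-1,1]$, and $h(x,\gamma_j(x))=t_j$. We have $h-y\to0$ uniformly as $x\to\infty$. By Step 1 and continuity, $\omega=U'(h)$.

In particular $\omega$ is bounded, so $\psi$ is uniformly Lipschitz on $\Pi$ by elliptic estimates. The inverse of $\varphi$ on each layer is $C^{1/2}$. Therefore $h$ and $\omega$ are uniformly $C^{1/2}$, and $\psi$ is uniformly $C^{2,1/2}$ on $\Pi$.

For $y\in\mathcal V$, in the notation of Step 2, put $d=y-\gamma_j(x)$. By \eqref{curve}, $\nabla\psi=d\,{\bf a}$ and $\psi-s_0=d^2b$, where
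\[
{\bf a}=\int_0^1\nabla\psi_y(x,\gamma_j+\tau d)\,d\tau,\qquad b=\int_0^1(1-\tau)\psi_{yy}(x,\gamma_j+\tau d)\,d\tau\ge \frac c2 .
\]
As $\gamma_j'=-\psi_{xy}/\psi_{yy}$ is bounded, ${\bf a}$ and $b$ are uniformly $C^{1/2}$. The function $\zeta(t)=\operatorname{sgn}(t-t_j)\sqrt{\varphi(t)-s_0}$ is smooth with $\zeta'>0$ up to, but excluding, the neighboring zeros of $U$. We have
\[
\zeta(h)=d\sqrt b,\qquad \nabla h=\frac{\bf a}{2\zeta'(h)\sqrt b}.
\]
Away from the stagnation curves, $\nabla h=\nabla\psi/U(h)$. Thus $h$ is smooth, $h_y>0$, and $\nabla h$ is uniformly $C^{1/2}$ on $\Pi$. Interpolation gives $\nabla h\to{\bf e}_2$ as $x\to\infty$. The lemma follows on letting $t\mapsto t+\eta(x,t)$ be the inverse of $h(x,\cdot)$.
\end{proof}

By \eqref{hod}, $\psi_y=U/q$ and $\psi_x=-U\eta_x/q$, where now $U=U(t)$. Multiplying $\Delta\psi=U'$ by $U$, we obtain
\begin{equation}\label{eta}
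\Div\big(U^2{\bf A}(\nabla\eta)\big)=0,\qquad {\bf A}(\nabla\eta)=(A_1,A_2)=\Big(\frac{\eta_x}{q},\ \frac12-\frac{1+\eta_x^2}{2q^2}\Big).
\end{equation}
Note that ${\bf A}(p)=p+O(|p|^2)$. Direct computation, using \eqref{eta} for the second identity, gives
\begin{equation}\label{ids}
{\bf A}\cdot\nabla\eta=\frac{1+q}{2q^2}|\nabla\eta|^2,\qquad
\partial_x\Big(U^2\frac{\eta_x^2-\eta_t^2}{2q}\Big)+\partial_t\big(U^2\eta_xA_2\big)=0 .
\end{equation}

\subsection{The decay rate in a layer}
\begin{lemma}\label{rate}
Assume \eqref{close} and fix a layer $T_j$. Either $\eta\equiv0$ on $[X,\infty)\times T_j$, or there is $\mu\in\Sigma_j$ such that
\[
\lim_{x\to\infty}\frac1x\log|\eta(x,t_*)|=-\mu
\]
at each endpoint $t_*$ of $T_j$ with $U(t_*)=0$.
\end{lemma}
\begin{proof}
Assume that $\eta\not\equiv0$ on the layer. Constants may depend on $\psi$ and $X$.

\textbf{Step 1: Energy identities.} Put $\ep(x)=\max_{T_j}|\nabla\eta(x,\cdot)|$ and
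\[
M(x)=\int_{T_j}U^2\eta^2\,dt,\qquad R(x)=\int_{T_j}U^2\eta_x^2\,dt,\qquad D(x)=-\int_{T_j}U^2\frac{\eta\eta_x}{q}\,dt .
\]
At each endpoint of $T_j$, either $U=0$ or $\eta\equiv0$, so no boundary terms arise below. The conservation law in \eqref{ids} and the decay of $\nabla\eta$ give $\int U^2\eta_t^2/q\,dt=\int U^2\eta_x^2/q\,dt$. By \eqref{eta} and \eqref{ids},
\begin{equation}\label{Dp}
-D'=\int_{T_j}U^2\frac{1+q}{2q^2}|\nabla\eta|^2\,dt,\qquad \frac{2R}{1+C\ep}\le-D'\le(1+C\ep)\,2R .
\end{equation}
Since $D\to0$ at infinity, $D(x)$ is comparable to the integral of $U^2|\nabla\eta|^2$ over $[x,\infty)\times T_j$. In particular $D(X)>0$. By H\"older continuity, $|\nabla\eta|\ge\ep(x)/2$ on a square of side $c\,\ep(x)^2$ in $[x,\infty)\times T_j$. The zeros of $U$ are simple, so the integral of $U^2$ over this square is at least $c\,\ep(x)^8$. Hence
\begin{equation}\label{epD}
\ep\le CD^{1/10}.
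\end{equation}

\textbf{Step 2: The frequency has a finite limit.} Let $[X,X^*)$ be the maximal interval on which $D>0$. There $D\le(1+C\ep)\sqrt{MR}$, so $M>0$, and \eqref{Dp} gives
\[
\frac{|M'|}{M}\le2\sqrt{\frac RM}\le(1+C\ep)\frac{|D'|}{D}.
\]
Also $|M'+2D|\le C\ep\sqrt{MR}$. Therefore the frequency $N=D/M$ satisfies
\begin{equation}\label{freq}
(\log N)'\le C\ep\frac{|D'|}{D},\qquad \big|(\log M)'+2N\big|\le C\ep\frac{|D'|}{D}.
\end{equation}
By \eqref{epD} and the monotonicity of $D$, the right sides are integrable on $[X,X^*)$. The first inequality shows that $N$ has a limit $\mu\in[0,\infty)$ at $X^*$.

If $X^*$ were finite, then $D(X^*)=0$ would force $\eta=0$ on the layer for $x\ge X^*$, so that $M(X^*)=0$. This contradicts the second inequality in \eqref{freq}. Hence $X^*=\infty$, and the same inequality gives, as $x\to\infty$,
\begin{equation}\label{Mlim}
\frac{\log M(x)}{x}\to-2\mu,\qquad \frac{M(x+s)}{M(x)}\to e^{-2\mu s},\qquad \frac{D(x+s)}{M(x)}\to\mu e^{-2\mu s},
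\end{equation}
locally uniformly in $s\in\R$.

\textbf{Step 3: Compactness up to the stagnation lines.} Let $x_k\to\infty$ and set
\[
\eta_k(x,t)=\eta(x_k+x,t)/\sqrt{M(x_k)} .
\]
By \eqref{Dp} and \eqref{Mlim}, the integrals of $U^2(\eta_k^2+|\nabla\eta_k|^2)$ over bounded subsets of $\R\times T_j$ are bounded. By \eqref{eta}, $\Div(U^2B_k\nabla\eta_k)=0$ for matrices $B_k$ that tend to the identity locally uniformly.

We claim that the $\eta_k$ are bounded in a H\"older space on compact subsets of $\R\times T_j$. Away from the zeros of $U$, this is the De Giorgi--Nash--Moser theorem, in the interior or with zero boundary data \cite[Chapter 8]{GT}. Near a zero $t_*$, consider the Lipschitz function $\eta_k(x,t_*\pm|z|)$ of $(x,z)\in\R\times\R^3$, where the sign points into the layer. For $z\ne0$ it solves a divergence form equation with coefficient matrix
\[
\frac{U(t_*\pm|z|)^2}{|z|^2}\,\widetilde B_k .
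\]
Here $\widetilde B_k$ acts as $B_k$ on the plane with basis $(1,0)$, $(0,\pm z/|z|)$, and as the identity on its orthogonal complement. This matrix is bounded and uniformly elliptic for small $|z|$. The flux is bounded for each $k$, so the equation holds weakly across the line $z=0$. The same theorem in $\R^4$ proves the claim.

\textbf{Step 4: The limit.} A subsequence of $\eta_k$ converges locally uniformly on $\R\times T_j$ to a function $\eta_\infty$ with $\Div(U^2\nabla\eta_\infty)=0$ and $\int U^2\eta_\infty(0,t)^2dt=1$. Expanding the square and using \eqref{Dp} and \eqref{Mlim}, we find for $a<b$
\[
\int_a^b\!\!\int_{T_j}U^2(\partial_x\eta_k+\mu\eta_k)^2\,dtdx\to(\mu^2-2\mu^2+\mu^2)\int_a^be^{-2\mu x}dx=0 .
\]
Thus $\eta_\infty=\exp(-\mu x)\,e(t)$, where $e$ is a non-zero continuous solution of \eqref{SL} vanishing at any wall. So $\mu\in\Sigma_j$, and $e(t_*)\ne0$ by \eqref{Vol}. Since the sequence $x_k$ was arbitrary, $|\eta(x,t_*)|/\sqrt{M(x)}$ lies between two positive constants for large $x$. The first limit in \eqref{Mlim} finishes the proof.
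\end{proof}

\begin{proof}[Proof of Proposition~\ref{stag}]
Let $X$ satisfy \eqref{close}. Adjacent layers share the trace $\eta(\cdot,t_j)$ at a zero of $U$. So the same alternative of Lemma~\ref{rate} holds in all layers, with the same $\mu$. The second alternative would give $\mu\in\Sigma_1\cap\dots\cap\Sigma_m$, and also $U(\pm1)\ne0$ because $\eta$ vanishes on the walls. This is excluded by hypothesis. Hence $\psi=\varphi$ for $x\ge X$.

The set of $X$ satisfying \eqref{close} is non-empty and closed. By what we have just proved and the smoothness of $\psi$, it is also open. So it is all of $\R$, and $\psi\equiv\varphi$.
\end{proof}

\section{Analytic rigidity of energy minimizers}\label{S4}
From now on $\varphi$ is analytic with $\varphi'>0$ on $[-1,1]$, and $K,J,F,E,\mathcal W$ are as in the introduction. The reflection
\begin{equation}\label{refl}
\psi(x,y)\mapsto-\psi(x,-y),\qquad\varphi(y)\mapsto-\varphi(-y),\qquad K(s)\mapsto K(-s)
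\end{equation}
preserves \eqref{P} and $E$, and exchanges the two sides of $\varphi$.

\subsection{The envelope of a steady state}
Let $\psi$ be an analytic solution of \eqref{P}. As in \cite{EHSX,HXZ}, we propagate the semilinear equation by analytic continuation. We need it only in the region connected to the far field.

\begin{lemma}\label{fill}
There are a relatively open set $\Omega_0\subset\overline\Omega$, containing the walls and all points with $|x|$ large, and a function $\widetilde\psi\in W^{2,\infty}(\Omega)$ such that
\[
\widetilde\psi=\psi\in J\ \text{ and }\ \Delta\psi=F(\psi)\ \text{ in }\Omega_0,\qquad \widetilde\psi\in\partial J\ \text{ in }\overline\Omega\setminus\Omega_0 .
\]
\end{lemma}
\begin{proof}
For large $|x|$ we have $\psi_y>0$, and Step 1 of the proof of Lemma~\ref{coord} gives $\Delta\psi=F(\psi)$ there. By Schauder estimates, $\psi\in W^{2,\infty}(\Omega)$. Let $\Omega_0$ be the component of $\{\psi\in J\}\subset\overline\Omega$ that contains the two ends and the walls. By analyticity, $\Delta\psi=F(\psi)$ in $\Omega_0$.

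Let $z$ lie on the relative boundary $Z$ of $\Omega_0$, so that $z\in\Omega$ and $\psi(z)\in\partial J$. Suppose that $\nabla\psi(z)\ne0$. Use $\psi$ as one of the coordinates in a small box around $z$. In this box $\Delta\psi=f(\psi)$, with $f$ analytic near $\psi(z)$. The half of the box where $\psi\in J$ is connected and meets $\Omega_0$, so it lies in $\Omega_0$. Thus $f$ continues $F$ across $\psi(z)$, contradicting the maximality of $J$.

Hence $\nabla\psi=0$ on $Z$. The field ${\bf 1}_{\Omega_0}\nabla\psi$ is therefore Lipschitz, and its derivative equals the symmetric matrix ${\bf 1}_{\Omega_0}\nabla^2\psi$ almost everywhere. So it is the gradient of a function $\widetilde\psi$, which we normalize to equal $\psi$ on $\Omega_0$. Every point outside $\Omega_0$ is joined to $Z$ by a segment outside $\Omega_0$, along which $\widetilde\psi$ is constant.
\end{proof}

The function $F$ is bounded on $\psi(\Omega_0)$, because $\Delta\psi$ is bounded. Hence $K$ extends to a Lipschitz function on the compact interval $\widetilde\psi(\overline\Omega)$. We use this extension in \eqref{E}, and we set $F=0$ on $\partial J$.

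\begin{lemma}\label{env}
The Lipschitz function $w(y)=\sup_{x\in\R}\widetilde\psi(x,y)$ satisfies $E(w)\le E(\varphi)$.
\end{lemma}
\begin{proof}
Let $v(x,y)=\sup_{s\ge0}\widetilde\psi(x+s,y)$. It is Lipschitz, and $v+C(x^2+y^2)$ is convex for some $C$. Moreover $-C(1-|y|)\le v_x\le0$, because $\widetilde\psi_x$ is Lipschitz and vanishes on the walls.

At each point, $v$ is touched from below by a translate of $\widetilde\psi$ or by $\varphi$. By Alexandrov's theorem, $v$ is twice differentiable almost everywhere. At such a point with $v\in J$, the touching function solves the semilinear equation nearby, so $\Delta v\ge F(v)$. Almost everywhere on $\{v\in\partial J\}$, both sides vanish. The singular part of the Hessian of $v$ is non-negative, so $\Delta v\ge F(v)$ in the sense of distributions.

Mollify this inequality and multiply it by $-2\partial_xv_\rho\ge0$, where $v_\rho$ is the mollification of $v$. For smooth functions, $-2v_x\Delta v=\partial_x(v_y^2-v_x^2)-2\partial_y(v_xv_y)$. Also $2F(v)v_x=\partial_xK(v)$ almost everywhere. Letting $\rho\to0$, we obtain
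\[
\partial_x\big(v_y^2-v_x^2+K(v)\big)-2\partial_y(v_xv_y)\ge0\quad\text{in }\mathcal D'(\Omega).
\]
Since $|v_xv_y|\le C(1-|y|)$, it follows that
\[
H(x)=\int_{-1}^1\big(v_y^2-v_x^2+K(v)\big)\,dy
\]
agrees almost everywhere with a non-decreasing function. The translates $v(\cdot+k,\cdot)$ converge locally uniformly to $w$ as $k\to-\infty$, and to $\varphi$ as $k\to+\infty$. By semiconvexity their gradients converge almost everywhere. So $\int_k^{k+1}H$ tends to $E(w)$ and to $E(\varphi)$ respectively, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Suppose that $\varphi$ minimizes $E$ on $\mathcal W$. By truncation, it also minimizes $E$ among the $H^1$ functions with the same boundary values and with values in $J\cup\widetilde\psi(\overline\Omega)$. By Lemma~\ref{env}, so does $w$. Hence $w''=F(w)$ on the open set where $w\in J$.

We have $w\ge\varphi$, with equality at $\pm1$. If $w\not\equiv\varphi$, there is by continuity a point $y_0$ with $w(y_0)>\varphi(y_0)$ and $w(y_0)\in J$. The supremum defining $w(y_0)$ is then attained at some $(x_0,y_0)\in\Omega_0$. Near this point, $\psi\le w$ are two solutions of the same semilinear equation, and they touch. By the strong maximum principle they coincide nearby. Analyticity gives $\psi_x\equiv0$, so $\psi=\varphi=w$, a contradiction. Thus $\widetilde\psi\le\varphi$, and \eqref{refl} gives $\widetilde\psi\ge\varphi$. Therefore $\Omega_0=\overline\Omega$ and $\psi\equiv\varphi$.

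Finally, if $K\ge0$ on $J$, every $w\in\mathcal W$ satisfies
\[
E(w)\ge2\int_{-1}^1\sqrt{K(w)}\,w'\,dy=2\int_{\varphi(-1)}^{\varphi(1)}\sqrt{K(s)}\,ds=E(\varphi).\qedhere
\]
\end{proof}

\subsection{The size of the flexible set}
Continue $\varphi$ analytically to its maximal open real interval $\mathcal I$. The next lemma corresponds to the admissibility criterion of \cite[Section 4]{HXZ}.

\begin{lemma}\label{alt}
If $\varphi\in\mathcal F$, then at least one of the following holds.
\begin{itemize}
\item[(a)] $\mathcal I$ is symmetric about some $b\in\mathcal I$, and $\varphi$ is even about $b$.
\item[(b$_\pm$)] $\mathcal I$ contains a neighborhood of $\pm\infty$ on which $\varphi'>0$, and $\varphi'\to0$ at $\pm\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{T2}(i), $K$ has a zero in $J$. By \eqref{refl} we may assume that it has a first zero $s_*>\varphi(1)$. The equation $\varphi'=\sqrt{K(\varphi)}$ continues $\varphi$ to the right, as a function increasing to $s_*$. If this takes infinite time, (b$_+$) holds. If $s_*$ is reached at $y=b$, the equation $\varphi''=F(\varphi)$ continues $\varphi$ across $b$, with $\varphi'(b)=0$. By uniqueness $\varphi$ is even near $b$, and (a) follows from the maximality of $\mathcal I$.
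\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
Let $\varphi\in\mathcal F\cap\mathcal A_r$. By Lemma~\ref{alt}, either $\varphi'$ and $\varphi'''$ have a common zero in $(-1-r,1+r)$, or $\mathcal I$ contains one of the points $\pm(1+r)$. So for some $n\in\mathbb N$, $\varphi$ belongs to one of the closed sets
\begin{gather*}
\{\varphi\in\mathcal A_r:\varphi'(b)=\varphi'''(b)=0\text{ for some real }b\text{ with }|b|\le1+r-1/n\},\\
\{\varphi\in\mathcal A_r:|\varphi'(\pm y)|\le n\text{ for }0\le y<1+r\}\qquad\text{(one set for each sign)}.
\end{gather*}
If $\varphi'''\not\equiv0$, then $\varphi+cy$ lies in the first set for only finitely many $c$. An element of a set of the second kind leaves it when a non-zero multiple of $\sqrt{1+r\mp z}$ is added. So all these sets have empty interior.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{T3}(ii)]
Apply Lemma~\ref{alt} to the profiles $\varphi+cy\in\mathcal F$, which share the interval $\mathcal I$. Each of (b$_+$) and (b$_-$) holds for at most one $c$. In case (a) we have $c=-\varphi'(b)$, and $\varphi''$ is even about $b$. So if (a) holds for two values of $c$, then $\mathcal I=\R$ and $\varphi''$ is periodic.

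Suppose that $\varphi''$ is not periodic. Then each of the three cases occurs at most once. They cannot all occur. Indeed, under (a) the graph of $\varphi'$ is symmetric about a point, so if $\varphi'$ approaches its limit at $+\infty$ from above, it approaches its limit at $-\infty$ from below.

If $\varphi''$ is constant, then $E$ is convex for each $c$, and no $c$ occurs. Finally, let $\varphi''$ be non-constant with minimal period $T$. Then $\varphi'$ has no finite limit at $\pm\infty$, so only (a) is possible. The centers of symmetry of $\varphi''$, if there are any, form a set $b_0+\frac T2\mathbb Z$. By symmetry, $\varphi''$ has the same integral between any two consecutive centers. Hence the values $c=-\varphi'(b)$ lie in an arithmetic progression.
\end{proof}

\section{Analytic flexibility and its density}\label{S5}
\subsection{Existence in the absence of conjugates}
Since $\varphi'$ is a positive solution of $(\varphi')''=F'(\varphi)\varphi'$ on $[-1,1]$, we have
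\begin{equation}\label{ground}
\int_{-1}^1\big(u'^2+F'(\varphi)u^2\big)dy=\int_{-1}^1\varphi'^2\big|(u/\varphi')'\big|^2dy\ge c\|u\|_{H^1}^2\quad\text{for }u\in H_0^1(-1,1).
\end{equation}

\begin{proposition}\label{exist}
Suppose that $J=\R$, that $F(s)/s^p\to a\in\R\setminus\{0\}$ as $s\to+\infty$ for some $p>1$, and that $\varphi$ has no conjugate. Suppose also that $E(w)<E(\varphi)$ for some $w\in\mathcal W$ with $w\ge\varphi$, which is automatic if $a<0$. Then $\varphi$ is analytically flexible.
\end{proposition}
\begin{proof}
Let $g(u,y)=F(\varphi+u^+)-F(\varphi)$ and $G(u,y)=\int_0^ug(s,y)\,ds$. Then
\begin{equation}\label{EG}
\int_{-1}^1\big(u'^2+2G(u,y)\big)dy=E(\varphi+u)-E(\varphi)\quad\text{for }0\le u\in H_0^1(-1,1).
\end{equation}
On $\Omega_L=(-L,L)\times(-1,1)$ consider
\[
I_L(u)=\int_{\Omega_L}\Big\{\frac12|\nabla u|^2+G(u,y)\Big\}dxdy,\qquad u\in H_0^1(\Omega_L).
\]
All constants below are independent of $L$.

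\textbf{Step 1: Solutions in rectangles.} We have
\begin{equation}\label{rem}
|g(u,y)-F'(\varphi)u^+|\le C(u^2+|u|^{p+1}).
\end{equation}
By \eqref{ground} and the Sobolev inequality, $I_L(u)\ge c\|u\|_{H^1}^2$ when $\|u\|_{H^1}$ is small. By \eqref{EG}, if $\chi\ge0$ is a fixed cutoff equal to $1$ on a long enough interval, then $u_0=\chi(x)(w-\varphi)$ satisfies $I_L(u_0)<0$ for all large $L$.

Palais--Smale sequences of $I_L$ are bounded. For $a>0$ this holds because $G$ is bounded below. For $a<0$ it holds because $\theta G-ug$ is bounded below when $2<\theta<p+1$. As $\Omega_L$ is a bounded planar domain and $g$ grows polynomially, the Palais--Smale condition follows. The mountain pass theorem \cite{AR} gives $u_L\in H_0^1(\Omega_L)$ with
\[
\Delta u_L=g(u_L,y),\qquad 0<I_L(u_L)\le\max_{0\le s\le1}I_L(su_0)\le C .
\]
By the maximum principle, $u_L>0$. By the method of moving planes \cite{BN}, $u_L$ is even in $x$ and decreasing in $|x|$.

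\textbf{Step 2: Uniform bounds.} Testing the equation with $u_L$ and using \eqref{ground} and \eqref{rem}, we find $\max u_L\ge c>0$.

We also have $\max u_L\le C$. If $a>0$, this follows from $g\le0$ at a maximum point. If $a<0$, we use the blow-up argument of \cite{GS}. Suppose that $m_L=\max u_L=u_L(z_L)\to\infty$ along a sequence. The points $z_L$ lie on $\{x=0\}$, away from the corners. A subsequence of $m_L^{-1}u_L(z_L+m_L^{(1-p)/2}z)$ converges to a solution of
\[
-\Delta v=|a|v^p,\qquad 0<v\le v(0)=1,
\]
either in $\R^2$, or in a half-plane with zero boundary values. The first case is impossible because positive superharmonic functions in $\R^2$ are constant. In the second case, a bounded positive solution is strictly increasing in the normal direction \cite{Da}, so it has no maximum. This proves the bound. Elliptic estimates, after odd reflection across $x=\pm L$, now give $|\nabla u_L|\le C$.

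\textbf{Step 3: Horizontal momentum.} By the equation, the quantity
\[
H_L=\int_{-1}^1\big((\partial_yu_L)^2-(\partial_xu_L)^2+2G(u_L,y)\big)dy
\]
does not depend on $x\in(-L,L)$. Hence $I_L(u_L)=LH_L+\int_{\Omega_L}(\partial_xu_L)^2$. Monotonicity in $|x|$ gives
\[
\int_{\Omega_L}(\partial_xu_L)^2\le C\int_{\Omega_L}|\partial_xu_L|\le4C\max u_L .
\]
Therefore $|H_L|\le C/L$.

\textbf{Step 4: The limit.} Along a sequence $L\to\infty$, the $u_L$ converge in $C^2_{\rm loc}(\overline\Omega)$ to a bounded solution $u\ge0$. It is even in $x$, non-increasing in $|x|$, and $\max u(0,\cdot)\ge c$. By monotonicity and Schauder estimates, the translates $u(\cdot+k,\cdot)$ converge in $C^2_{\rm loc}(\overline\Omega)$ to a function $u_\infty(y)\ge0$ as $|k|\to\infty$. The function $\varphi+u_\infty\in\mathcal W$ solves the same ordinary differential equation as $\varphi$. By Step 3 and \eqref{EG}, $E(\varphi+u_\infty)=E(\varphi)$. Since $\varphi$ has no conjugate, $u_\infty=0$.

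Thus $\psi=\varphi+u\not\equiv\varphi$ solves $\Delta\psi=F(\psi)$ and \eqref{P}. The nonlinearity, the walls and the boundary data are analytic, so $\psi$ is analytic in $\overline\Omega$ by \cite{Mo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
By part (i), it suffices to prove flexibility when $E(w)<E(\varphi)$ for some $w\in\mathcal W$. In this case $\deg F\ge2$, since otherwise $E(\varphi+u)-E(\varphi)$ would equal the non-negative form \eqref{ground}. We have
\[
E(\max\{w,\varphi\})+E(\min\{w,\varphi\})=E(w)+E(\varphi).
\]
So, after applying \eqref{refl} if necessary, we may take $w\ge\varphi$. Proposition~\ref{exist} applies.
\end{proof}

\subsection{Removing the conjugates}
\begin{lemma}\label{noconj}
Let $F$ be analytic on $\R$, and let $\phi''=F(\phi)$ and $\phi'>0$ on $(\alpha-1,\beta+1)$. For almost every $b\in(\alpha,\beta)$, the profile $\varphi_b=\phi(\cdot+b)$ has no conjugate.
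\end{lemma}
\begin{proof}
All the $\varphi_b$ have the same function $K$. Let $w$ solve $w''=F(w)$ with $w(-1)=\varphi_b(-1)$ and $w'(-1)=\xi$. On the open set of $(\xi,b)$ for which $w$ exists on $[-1,1]$, define the smooth functions
\[
f_1=w(1)-\varphi_b(1),\qquad f_2=E(w)-E(\varphi_b).
\]
The first variation of $E$ at a solution consists of boundary terms only, so
\[
df_2=2w'(1)\,df_1+2\kappa\,db,\qquad \kappa=\big[(w'-\varphi_b')\varphi_b'\big]_{y=-1}^{y=1}.
\]
Let $\mathcal Z\subset\{f_1=f_2=0\}$ be the set of parameters for which $w$ is a conjugate of $\varphi_b$. At a point of $\mathcal Z$, the values of $w'-\varphi_b'$ at $\pm1$ are non-zero by uniqueness for the Cauchy problem. They have opposite signs because $w-\varphi_b$ does not change sign. Hence $\kappa\ne0$, so $df_1$ and $df_2$ do not both vanish, and $\mathcal Z$ is locally contained in a smooth curve. At a non-isolated point of $\mathcal Z$, both $df_1$ and $df_2$ vanish on the tangent to this curve, and therefore so does $db$. By Sard's theorem, these points give a null set of values of $b$. The isolated points are countable.
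\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(iii)]
The function $F$ is holomorphic near a thin closed rectangle $\mathcal Q\subset\mathbb C$, symmetric about $\R$, whose interior contains $\varphi([-1,1])$. Choose $r$ so small that $\varphi$ is holomorphic near $\overline{\mathcal D_{2r}}$ and maps this set into the interior of $\mathcal Q$. By Runge's theorem, there are real polynomials $F_n\to F$ uniformly on $\mathcal Q$. Subtracting a sufficiently small positive multiple of a higher power, we may assume that $F_n$ has degree at least two and negative leading coefficient.

Let $\phi_n''=F_n(\phi_n)$, with the same Cauchy data at $0$ as $\varphi$. By continuous dependence along the rays from $0$, for large $n$ the function $\phi_n$ is holomorphic in $\mathcal D_{2r}$, and $\phi_n\to\varphi$ uniformly there. In particular $\phi_n'>0$ on a fixed real neighborhood of $[-1,1]$. By Lemma~\ref{noconj}, there are $b_n\to0$ such that $\phi_n(\cdot+b_n)$ has no conjugate. These profiles belong to $\mathcal F$ by Proposition~\ref{exist}, and they converge to $\varphi$ in $\mathcal A_r$.
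\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T3}(ii)]
It remains to find a line that meets $\mathcal F$ infinitely often. Let
\[
\phi(t)=-\frac{t^2}{2}+\frac1{2-\cos t}=\Theta(t^2),\qquad\Theta(\sigma)=-\frac\sigma2+\frac1{2-\cos\sqrt\sigma}.
\]
The function $\Theta$ is analytic on $(\sigma_0,\infty)$, where $\sigma_0=-(\operatorname{arccosh}2)^2$. It has a simple pole at $\sigma_0$ with residue $k>0$, and
\[
\Theta'(\sigma)=-\frac12\Big(1+\frac{\sin\sqrt\sigma/\sqrt\sigma}{(2-\cos\sqrt\sigma)^2}\Big)<0 .
\]
So $\Theta$ is an analytic diffeomorphism of $(\sigma_0,\infty)$ onto $\R$, and $\phi'>0$ on $(-\infty,0)$. We have $\phi''=F(\phi)$, where $F=(2\Theta'+4\sigma\Theta'')\circ\Theta^{-1}$ is analytic on $\R$. The expansion at the pole gives $F(s)/s^3\to8\sigma_0/k^2<0$ as $s\to+\infty$. By Lemma~\ref{noconj} and Proposition~\ref{exist}, for almost every $b<-1$ all the profiles
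\[
\phi(y+b-2\pi n)=\phi(y+b)+2\pi ny+\text{const},\qquad n=0,1,2,\dots,
\]
belong to $\mathcal F$. Additive constants do not affect flexibility, so the proof is complete.
\end{proof}

\end{document}
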